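\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\imp}{imp}
\DeclareMathOperator{\inv}{inv}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\newtheorem*{known}{Theorem}
\newtheorem*{infone}{Theorem \ref{thm:three}}
\newtheorem*{inftwo}{Theorem \ref{thm:cutoff}}
\newtheorem*{infthree}{Theorem \ref{thm:lower}}
\setlist[enumerate]{label=(\roman*),itemsep=0pt}

\title{Bounded Incentives in Rank Aggregation:\\ Cutting Off the Kemeny Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

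\begin{document}
\maketitle

\begin{abstract}
We consider voters who each submit a ranking of $m$ alternatives and who value a collective ranking by the number of pairs on which it agrees with theirs. Strategyproofness conflicts with anonymity and unanimity in this model, so one may instead try to bound the \emph{incentive ratio}, the largest factor by which lying can increase a voter's utility. The best ratio known for an anonymous and unanimous rule was $m-2$, and that of the Kemeny rule is about $m^2/2$. We show that the ratio need not grow with $m$: there is an anonymous and Pareto-efficient rule with ratio at most $3$. We then determine how the ratio trades off against the quality of the output. Among rules that approximate the Kemeny objective within a factor of $1+\eps$, the optimal incentive ratio is $\Theta(\min\{1/\eps,m^2\})$, and it is attained by an anonymous and Pareto-efficient rule. Our construction is loosely analogous to the cutoff technique from truthful budget aggregation.
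\end{abstract}

\section{Introduction}

Suppose that the members of a panel have each ranked a list of applications and must now agree on one ranking. This is the task of \emph{rank aggregation}. The standard model measures a voter's utility by the number of pairs of alternatives that the output orders as she does, and the standard solution is the \emph{Kemeny rule} \citep{kemeny}, which maximizes total utility. Equivalently, it minimizes the total number of disagreements, which we call the \emph{Kemeny cost}. A voter can sometimes profit from lying to this rule, and the problem is not specific to it. \citet{eberl} proved that, with at least five alternatives and an even number of voters, every anonymous and unanimous\footnote{A rule is \emph{anonymous} if it ignores the names of the voters, and \emph{unanimous} if it ranks $a$ above $b$ whenever all voters do.} rule can be manipulated.

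The next question is how much a manipulation can be worth. The \emph{incentive ratio} of a rule is the largest factor by which a misreport can increase a voter's utility. In several market settings, standard mechanisms have a small constant ratio. For rankings, \citet{lederer} found a different picture. With $m\ge4$ alternatives, positional scoring rules have unbounded ratio, and the Kemeny rule and all other distance scoring rules have ratio about $\binom m2$. The best rule he identifies, \textsc{MinimalCompromise}, has ratio $m-2$, which is optimal among unanimous rank vector scoring rules. This leaves open whether any anonymous and unanimous rule has a ratio that is bounded independently of $m$. We show that such rules exist.

\begin{infone}[informal]
There is an anonymous, unanimous, and Pareto-efficient rule whose incentive ratio is at most $3$ for all numbers of voters and alternatives.
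\end{infone}

The rule behind Theorem~\ref{thm:three} starts from a fixed status quo and leaves it only if no voter loses. It can therefore overrule an overwhelming majority, and one might suspect that bounded incentives require such inertia. Our main result shows that they do not.

\begin{inftwo}[informal]
For every $\eps\in(0,\frac12]$, there is an anonymous, unanimous, and Pareto-efficient rule whose Kemeny cost is at most $1+\eps$ times the optimum and whose incentive ratio is $O(1/\eps)$, independently of the numbers of voters and alternatives.
\end{inftwo}

To prove Theorem~\ref{thm:cutoff}, we use a loose analogue of an idea that \citet{deberg} developed for budget aggregation. They obtain new truthful mechanisms by composing a known mechanism with a \emph{cutoff}, a map that pushes either its output or its input into a smaller set. Their analysis distinguishes whether the outcome is extreme, and in the extreme case the voter already has everything that the cutoff allows her. To retain unanimity for two voters, they let the strength of the cutoff depend on the profile. Our rule \textsc{CutoffKemeny} has similar features. It confines the output to a well-separated set of rankings and rounds the votes accordingly. A voter then either has substantial utility or is already opposing the output as strongly as any vote can. The main difficulty is that the strength of the cutoff must depend on the votes, which is itself an opening for manipulation.

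The dependence on $\eps$ cannot be improved, even if all axioms are dropped.

\begin{infthree}[informal]
Every rule whose Kemeny cost is at most $1+\eps$ times the optimum has incentive ratio $\Omega(\min\{1/\eps,m^2\})$.
\end{infthree}

Section~\ref{sec:prelim} sets up the model. Section~\ref{sec:three} proves Theorem~\ref{thm:three} and adds a polynomial-time variant that is unanimous and also has ratio at most $3$. We define and analyze \textsc{CutoffKemeny} in Section~\ref{sec:cutoff} and prove the lower bound in Section~\ref{sec:lower}.

\paragraph{Related Work.}
Strategyproofness with respect to the Kemeny distance goes back to \citet{bossert92}, who proved an impossibility for coalitional manipulations under an additional independence axiom. Anonymous and unanimous strategyproof rules exist for three alternatives \citep{ath16,abe}, and non-dictatorial ones exist in general if anonymity is given up \citep{abe}. \citet{dokow} study the same notion of manipulation for arbitrary binary evaluations. The incentive ratio was introduced for Fisher markets by \citet{chen}. Its study in rank aggregation is due to \citet{eberl} and the extended version by \citet{lederer}, which is the work closest to ours. To our knowledge, no sublinear ratio was known for any anonymous and unanimous rule.

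Rules that improve on a status quo were studied by \citet{bossert14}, \citet{harless}, and \citet{ath19} under the weaker notion of betweenness strategyproofness. The rules of Section~\ref{sec:three} belong to this tradition. What is new there is the choice of improvement and the bound on the ratio. Optimizing exactly over a restricted range is a familiar device in mechanism design with payments \citep{nisan}, and the hierarchy that we use for rounding is a net-tree \citep[see, e.g.,][]{harpeled}. Our lower bound builds its profiles from the gadgets of \citet{mcgarvey}. From \citet{deberg} we take the general notion of a cutoff, but none of their theorems.

\section{Preliminaries}\label{sec:prelim}

There are $n$ voters and $m\ge2$ alternatives. Let $\R$ be the set of \emph{rankings} (linear orders) of the alternatives, and let $M=\binom m2$. The \emph{Kemeny distance} $d(x,z)$ is the number of pairs on which $x$ and $z$ disagree. It is also the least number of swaps of adjacent alternatives that turn $x$ into $z$. Writing $\bar x$ for the reverse of $x$, the \emph{utility} of a voter with ranking $x$ for the output $z$ is
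\[
u(x,z)=M-d(x,z)=d(\bar x,z).
\]
We frequently use the last expression together with the triangle inequality.

\paragraph{Rules.} A \emph{profile} is a tuple $P=(x_1,\dots,x_n)\in\R^n$ of \emph{votes}, and a \emph{rule} $f$ maps each profile to a ranking. Whenever we select a best element from a set, ties are broken by an order that is fixed in advance.

\paragraph{Incentive Ratio.} The \emph{incentive ratio} of $f$ is the smallest $\gamma\ge1$ such that
\[
u(x_i,f(P'))\le\gamma\cdot u(x_i,f(P))
\]
for every profile $P$, every voter $i$, and every profile $P'$ that differs from $P$ only in the vote of $i$. A rule is \emph{strategyproof} if its ratio is $1$.

\paragraph{Kemeny Approximation.} Let $\cost_P(z)=\sum_i d(x_i,z)$ and $\OPT(P)=\min_z\cost_P(z)$. The \emph{Kemeny rule} returns a ranking of minimum cost. A rule is a \emph{$(1+\eps)$-approximation} if $\cost_P(f(P))\le(1+\eps)\OPT(P)$ for all $P$. Summing the triangle inequality over the voters gives
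\begin{equation}\label{eq:close}
n\cdot d(z,z')\le\cost_P(z)+\cost_P(z').
\end{equation}

\paragraph{Anonymity, Unanimity, and Efficiency.} A rule is \emph{anonymous} if permuting the votes never changes its output. It is \emph{unanimous} if its output ranks $a$ above $b$ whenever every vote does. It is \emph{Pareto-efficient} if no ranking is at least as good as its output for all voters and better for some. By the following standard fact, Pareto efficiency implies unanimity.

\begin{observation}\label{obs:swap}
If $y$ ranks $a$ above $b$ and $z$ ranks $b$ above $a$, then exchanging the positions of $a$ and $b$ in $z$ strictly decreases the distance to $y$.
\end{observation}

Indeed, the exchange repairs the pair $\{a,b\}$, and the only other pairs it affects involve an alternative $c$ lying between them in $z$. If $\{a,c\}$ is ordered against $y$ afterwards, then $y$ ranks $c$ above $a$ and hence above $b$, so $\{b,c\}$ was ordered against $y$ before. The same holds with $a$ and $b$ interchanged.

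The following theorem summarizes the state of the art, with ratios taken in the worst case over $n$. We use only the upper bound for the Kemeny rule, and only in Corollary~\ref{cor:tight}.

\begin{known}[\citealp{lederer}]
For $m\ge5$ and even $n$, no anonymous and unanimous rule is strategyproof. For $m\ge4$, the Kemeny rule with lexicographic tie-breaking has an incentive ratio between $M-m$ and $M$, and \textsc{MinimalCompromise} has incentive ratio $m-2$.
\end{known}

Proofs that are not given in the main text appear in the appendix.

\section{Rules with Constant Incentive Ratio}\label{sec:three}

\begin{theorem}[formal]\label{thm:three}
For all $n$ and $m$, there is an anonymous and Pareto-efficient rule with incentive ratio at most $3$.
\end{theorem}

A constant rule is strategyproof, so the task is to restore efficiency without creating large incentives. An arbitrary Pareto improvement on the constant output $e$ will not do. A voter close to $\bar e$ might gain almost nothing from it, while a misreport steers the rule to an improvement from which she gains a lot. We avoid this by moving as far from $e$ as possible.

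\subsection{\textsc{FarthestImprovement}}

For a profile $P$ and a ranking $e$, let
\[
I(P,e)=\{v\in\R : u(x_i,v)\ge u(x_i,e)\text{ for all voters } i\}.
\]
Let $v$ be a ranking in $I(P,e)$ that is farthest from $e$, and let $\imp(P,e)$ be a ranking of minimum cost in $I(P,v)$. This ranking belongs to $I(P,e)$ and does not depend on the order of the votes. It is Pareto-efficient, because a ranking that dominates it would lie in $I(P,v)$ and have lower cost. \textsc{FarthestImprovement} is the rule $P\mapsto\imp(P,e)$ for a fixed $e$.

\begin{lemma}\label{lem:imp}
Let $P=(x_1,\dots,x_n)$ and $P'$ differ only in the votes of a nonempty set $G$ of voters. Then, for every ranking $e$, some voter $i\in G$ satisfies $u(x_i,\imp(P',e))\le3\,u(x_i,\imp(P,e))$.
\end{lemma}

\begin{proof}
Let $w=\imp(P,e)$ and $w'=\imp(P',e)$, and let $v$ be the farthest ranking used to define $w$. Every voter has $u(x_i,e)\le u(x_i,v)\le u(x_i,w)$. If some $i\in G$ has $u(x_i,w')\le u(x_i,e)$, we are done. Otherwise $w'\in I(P,e)$, since the voters outside $G$ cast the same votes in both profiles. Hence $d(e,w')\le d(e,v)$, and every voter $i$ satisfies
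\[
u(x_i,w')\le u(x_i,e)+d(e,v)\le 2\,u(x_i,e)+u(x_i,v)\le3\,u(x_i,w).\qedhere
\]
\end{proof}

Theorem~\ref{thm:three} is the case $|G|=1$. The lemma also shows that no coalition can multiply the utilities of all its members by more than $3$. Its proof uses only that utility is a distance from $\bar x$. It therefore applies to any set of feasible binary evaluations with Hamming utilities, where $\bar x$ is the (possibly infeasible) complement of $x$.

\subsection{A Polynomial-Time Variant}

If unanimity is all that we require, a simple procedure suffices. \textsc{Exchange} starts from a fixed ranking $e$. While the current ranking orders some pair against all votes, it takes the first such pair in a fixed order and exchanges the positions of its two alternatives.

\begin{proposition}\label{prop:exchange}
\textsc{Exchange} is anonymous and unanimous, stops after at most $M$ exchanges, and has incentive ratio at most $3$.
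\end{proposition}

\section{Nearly Optimal Rules with Constant Incentive Ratio}\label{sec:cutoff}

\begin{theorem}[formal]\label{thm:cutoff}
There is an absolute constant $c$ such that, for all $n$, $m$, and $\eps\in(0,\frac12]$, some anonymous and Pareto-efficient $(1+\eps)$-approximation has incentive ratio at most $c/\eps$.
\end{theorem}

We begin with the intuition. A voter whose utility under the Kemeny rule is zero cannot change the output $z$, since the vote $\bar z$ already favors every competitor over $z$ as much as possible. Large ratios are caused by voters whose utility is small but positive, and these are the cases that we cut off. Suppose that the admissible outputs are pairwise at distance at least $r$, and that every vote close to the reverse of an admissible output is rounded to that reverse. Then a voter either has utility $\Omega(r)$ or has no influence. The rounding costs $O(nr)$, and by \eqref{eq:close} all nearly optimal rankings lie within distance $O(\OPT/n)$ of each other. This suggests choosing $r\approx\eps\OPT/n$.

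However, a voter who has no influence at a fixed $r$ can still lower $\OPT$, and so change $r$ and the output with it. We therefore choose the output and the scale $r$ together. We also charge each choice for the voters who are nearly opposite to it, so that a voter who abandons her opposition strengthens the current winner by more than she can help any rival.

\subsection{\textsc{CutoffKemeny}}

Fix $\eps\in(0,\frac12]$ and put $\eta=\eps/5$ and $\delta=\eta/10^5$. We do not optimize constants. The set of \emph{scales} is
\[
S=\{0\}\cup\{4^j : j\ge0 \text{ an integer},\ 4^j\le\delta M\}.
\]
For $r\ge0$, we write $r^+=\max\{r,1\}$ and $T_r=nr/\delta$. The rule will aim for a scale with $T_r\approx\OPT$.

\paragraph{Cutoff Functions.} For $0\le r\le1$, let $N_r=\R$ and let $\pi_r$ be the identity. We treat the scales $r\ge4$ in decreasing order and let $N_r$ be an inclusion-maximal set of rankings that has pairwise distances at least $r$ and contains the sets chosen before. Thus $N_{r}\subseteq N_{r'}$ for $r\ge r'$, and for $r\ge1$ every ranking is at distance less than $r$ from $N_r$. Then, in increasing order of $r\ge4$, we let $\pi_r(y)$ be a ranking in $N_r$ nearest to $\pi_{r/4}(y)$.

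\begin{lemma}\label{lem:net}
Let $r\in S\cup[0,1]$ and $y,y'\in\R$.
\begin{enumerate}
\item $d(y,\pi_r(y))\le\frac43r$.
\item If $z\in N_r$ and $\pi_r(y)\ne z$, then $d(y,z)\ge r^+/6$.
\item If $\pi_r(y)=\pi_r(y')$, then $\pi_{r'}(y)=\pi_{r'}(y')$ for every scale $r'\ge r$.
\end{enumerate}
\end{lemma}

The \emph{cut vote} $x^{(r)}$ is the reverse of $\pi_r(\bar x)$. By Lemma~\ref{lem:net}(i), $d(x,x^{(r)})\le\frac43r$.

\paragraph{Proposals and Objections.} A \emph{proposal} is a pair $(z,r)$ with $r\in S$ and $z\in N_r$. A vote $x$ \emph{objects} to $(z,r)$ if $\pi_{r/4}(\bar x)=z$. In that case,
\begin{equation}\label{eq:object}
u(x,z)\le r/3.
\end{equation}
Let $V_P(z,r)$ be the number of votes in $P$ that object to $(z,r)$, and let $K_P(z,r)=\sum_i d(x_i^{(r)},z)$. The \emph{score} of a proposal is
\[
\Phi_P(z,r)=F_r\big(K_P(z,r)\big)+3\eta M\cdot V_P(z,r),
\qquad\text{where } F_r(K)=K+\eta\,|K-T_r|.
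\]
The proposal of minimum score \emph{wins}. If $(z,r)$ wins, \textsc{CutoffKemeny} returns $\imp(P,z)$.

The rule is anonymous and Pareto-efficient by construction. The next lemma shows that the winner is nearly optimal and has the intended scale.

\begin{lemma}\label{lem:scale}
Let $(z,r)$ win at $P$, and let $O=\OPT(P)$.
\begin{enumerate}
\item $\cost_P(z)\le(1+\eps)O$.
\item $T_r\le6O$.
\item If $O\ge T_1$, then $O/5\le T_r\le2O$.
\end{enumerate}
In particular, $O\le5T_{r^+}$ in all cases.
\end{lemma}

\begin{proof}[Proof sketch]
Parts (i) and (ii) follow by comparing the winner with an optimal ranking at scale $0$. For (iii), take a scale $r^*$ with $T_{r^*}\le O<4T_{r^*}$. Close to an optimal ranking there are many members of $N_{r^*}$, and one of them attracts few objections. Its score is lower than that of any proposal whose scale is far from $r^*$.
\end{proof}

\subsection{Incentives under \textsc{CutoffKemeny}}

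Throughout this subsection, $P'$ arises from $P$ when one voter replaces her true ranking $x$ by $x'$. The winners at $P$ and $P'$ are $(z,r)$ and $(z',r')$, and we write $O=\OPT(P)$ and $O'=\OPT(P')$. We first treat the extreme case, in which the voter objects to the winner. She can then only bring about proposals to which she objects as well.

\begin{proposition}\label{prop:stuck}
If $x$ objects to $(z,r)$, then $x$ objects to $(z',r')$.
\end{proposition}

\begin{proof}
Suppose that $x$ objects to $(z,r)$ but not to $(z',r')$. Then the two proposals differ, and $V_{P'}(z',r')\ge V_P(z',r')$. We show that
\begin{equation}\label{eq:gap}
\Phi_{P'}(z',r')-\Phi_P(z',r')\ \ge\ \Phi_{P'}(z,r)-\Phi_P(z,r).
\end{equation}
Since $(z,r)$ wins at $P$ and $(z',r')$ wins at $P'$, this forces the two proposals to tie in both profiles, which contradicts the fixed tie-breaking order.

\medskip\noindent\textbf{Case 1:} $x'$ does not object to $(z,r)$.
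Let $\Delta=K_{P'}(z,r)-K_P(z,r)$ and $\Delta'=K_{P'}(z',r')-K_P(z',r')$. Both have absolute value at most $M$. The proposal $(z,r)$ loses an objection, so the right side of \eqref{eq:gap} is at most $\Delta+\eta M-3\eta M$. The left side is at least $\Delta'-\eta M$. It therefore suffices to show that $\Delta-\Delta'\le\eta M$.

Every scale is at most $\delta M$, so cutting a vote moves it by at most $\frac43\delta M$. Hence
\[
\Delta-\Delta'\le\big[d(x',z)-d(x',z')\big]-\big[d(x,z)-d(x,z')\big]+\tfrac{16}{3}\delta M.
\]
The first bracket is at most $d(z,z')$. The second equals $u(x,z')-u(x,z)$, which is at least $d(z,z')-2u(x,z)\ge d(z,z')-\frac23\delta M$ by \eqref{eq:object}. Thus $\Delta-\Delta'\le6\delta M\le\eta M$.

\medskip\noindent\textbf{Case 2:} $x'$ objects to $(z,r)$.
Then $\pi_{r/4}(\bar x)=\pi_{r/4}(\overline{x'})=z$. If $r\le4$, this means that $x'=x$, and \eqref{eq:gap} is trivial. So let $r\ge16$. Lemma~\ref{lem:scale}(ii) gives $O\ge T_r/6>T_1$, and then part (iii) gives $O\ge T_r/2$. By \eqref{eq:object}, we have $d(x,x')\le\frac23r$, so
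\[
O'\ge O-\tfrac23r\ge T_r/3>T_1.
\]
Applying part (iii) to $P'$ yields $T_{r'}\ge O'/5\ge T_r/15$. As positive scales are powers of $4$, it follows that $r'\ge r/4$. By Lemma~\ref{lem:net}(iii), $x$ and $x'$ have the same cut vote at scale $r$ and at scale $r'$. Therefore the right side of \eqref{eq:gap} is zero and the left side is nonnegative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cutoff}]
Let $w=\imp(P,z)$ and $w'=\imp(P',z')$ be the two outputs. Since $w\in I(P,z)$, Lemma~\ref{lem:scale}(i) gives $\cost_P(w)\le\cost_P(z)\le(1+\eps)O$. So the rule is a $(1+\eps)$-approximation, and the same bounds hold at $P'$.

It remains to bound $u(x,w')$. If $z'=z$, then $u(x,w')\le3u(x,w)$ by Lemma~\ref{lem:imp}. Assume that $z'\ne z$, and let $t=u(x,z)\le u(x,w)$. Since $d(x,z)=M-t$, we have
\begin{equation}\label{eq:raise}
O'\le\cost_{P'}(z)\le\cost_P(z)+t\le\tfrac32O+t.
\end{equation}

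\medskip\noindent\textbf{Case 1:} $x$ does not object to $(z,r)$.
As $z\in N_{r/4}$, Lemma~\ref{lem:net}(ii) at scale $r/4$ gives $t\ge r^+/24$. By Lemma~\ref{lem:scale}, $O/n\le5r^+/\delta\le120\,t/\delta$. Moreover, $\cost_{P'}(w')\le2O'\le2\cost_{P'}(z)$. Combining \eqref{eq:close} and \eqref{eq:raise},
\[
u(x,w')\le t+d(z,w')\le t+\frac{3\cost_{P'}(z)}{n}\le4t+\frac{6O}{n}\le\Big(4+\frac{720}{\delta}\Big)t.
\]

\noindent\textbf{Case 2:} $x$ objects to $(z,r)$.
We first claim that $r'\le4r^+$. By \eqref{eq:raise}, \eqref{eq:object}, and Lemma~\ref{lem:scale}, we have $O'\le\frac{15}{2}T_{r^+}+r/3<8T_{r^+}$. If $O'\ge T_1$, then $T_{r'}\le2O'<16T_{r^+}$. Otherwise, $T_{r'}\le6O'<6T_1$. In both cases $r'<16r^+$, which proves the claim. Consequently, $z\in N_{r'/4}$.

By Proposition~\ref{prop:stuck}, $\pi_{r'/4}(\bar x)=z'\ne z$. Lemma~\ref{lem:net}(ii) at scale $r'/4$ now gives $t\ge(r')^+/24$. Hence $u(x,z')\le r'/3\le8t$ by \eqref{eq:object}, and $O'/n\le120\,t/\delta$ by Lemma~\ref{lem:scale}. Both $z'$ and $w'$ cost at most $2O'$ at $P'$, so \eqref{eq:close} yields
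\[
u(x,w')\le u(x,z')+d(z',w')\le8t+\frac{4O'}{n}\le\Big(8+\frac{480}{\delta}\Big)t.
\]

The incentive ratio is therefore at most $4+720/\delta<4\cdot10^8/\eps$.
\end{proof}

\section{Lower Bound for Kemeny Approximation}\label{sec:lower}

We now show that the trade-off in Theorem~\ref{thm:cutoff} is optimal up to a constant factor. No axiom is assumed, and we read $1/\eps$ as $\infty$ if $\eps=0$.

\begin{theorem}[formal]\label{thm:lower}
Let $m\ge4$, let $n$ be a multiple of $14$, and let $\eps\ge0$. Every $(1+\eps)$-approximation has incentive ratio at least $\min\{1/\eps,m^2\}/20000$.
\end{theorem}

The proof uses profiles in which every nearly optimal ranking is close to one of two distant rankings. Let $k=\lfloor m/4\rfloor$. Split the alternatives into blocks $A,B,C,D$ of size $k$ and a remainder $E$, and fix an order within each of these five sets. Writing rankings as sequences of blocks, let
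\[
z=ABCDE\qquad\text{and}\qquad z'=CDABE,
\]
so that $d(z,z')=4k^2$. For distinct $X,Y\in\{A,B,C,D\}$, let $Z$ and $W$ be the other two blocks. The \emph{gadget} for $(X,Y)$ consists of the votes $XYZWE$ and $WZXYE$. Let $Q$ be the profile of twelve votes formed by two gadgets each for $(A,B)$ and $(C,D)$, and one gadget each for $(B,C)$ and $(D,A)$.

\begin{lemma}\label{lem:valleys}
Let $h(v)=\frac12(\cost_Q(v)-\cost_Q(z))$. Then $h(z)=h(z')=0$, and every ranking $v$ satisfies $\min\{d(v,z),d(v,z')\}\le12\,h(v)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $f$ be a $(1+\eps)$-approximation, and write $n=14g$. Put $\sigma=14\eps M$ and $t=\lfloor7\sigma\rfloor+1$. We show that the incentive ratio of $f$ is at least $2k^2/(15t)$. This implies the theorem, because $k\ge m/7$ and $t\le50\max\{\eps m^2,1\}$. As every ratio is at least $1$, we may assume that $15t\le2k^2$.

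Let $z=y_0,y_1,\dots,y_{k^2}=ACBDE$ be a shortest sequence of adjacent swaps, and let $H_\ell\subseteq B\times C$ be the set of the $\ell$ pairs on which $y_\ell$ disagrees with $z$. These sets are nested, and $z'$ disagrees with $z$ on all of them. Let $x$ be the reverse of $y_{2t}$. For $0\le j\le g$, the profile $P_j$ consists of $g$ copies of $Q$, $g$ votes $y_t$, $g-j$ votes $x$, and $j$ votes $\bar z$. We arrange them so that $P_{j+1}$ arises from $P_j$ when one voter switches from $x$ to $\bar z$.

For a ranking $v$, let $a(v)$ count the pairs in $H_{2t}\setminus H_t$ on which $v$ disagrees with $z$, and let $b(v)$ count the pairs in $H_t$ on which $v$ agrees with $z$. Then
\[
d(y_t,v)+d(x,v)=M-t+2a(v)\qquad\text{and}\qquad d(y_t,v)+d(\bar z,v)=M-t+2b(v).
\]
Hence, for a constant $c_0$ that depends on neither $j$ nor $v$,
\[
\cost_{P_j}(v)=c_0+2g\,h(v)+2(g-j)\,a(v)+2j\,b(v).
\]
The functions $h$, $a$, and $b$ are nonnegative, and their values are $(0,0,t)$ at $z$ and $(0,t,0)$ at $z'$.

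Let $v_j=f(P_j)$. Its cost exceeds the optimum by at most $\eps nM=g\sigma$. Comparing $v_j$ with $z$ gives $h(v_j)\le t+\sigma/2$. By Lemma~\ref{lem:valleys}, $v_j$ is within distance $12t+6\sigma<13t$ of $z$ or of $z'$. It cannot be this close to both, since $26t<4k^2$.

For $j=0$, the optimum is $c_0$, so $2h(v_0)+2a(v_0)\le\sigma$. Thus $v_0$ is within distance $6\sigma$ of $z$ or of $z'$. The latter would give $a(v_0)\ge t-6\sigma>\sigma$, so $v_0$ is close to $z$. The same argument with $b$ in place of $a$ shows that $v_g$ is close to $z'$. Hence there is a $j$ with $d(v_j,z)\le13t$ and $d(v_{j+1},z')\le13t$. The voter who switches at this step has
\[
u(x,v_j)=d(y_{2t},v_j)\le15t\qquad\text{and}\qquad u(x,v_{j+1})=d(y_{2t},v_{j+1})\ge4k^2-15t\ge2k^2.\qedhere
\]
\end{proof}

For $\eps<1/m^2$, the Kemeny rule itself is anonymous, Pareto-efficient, and has ratio at most $M$. Together with Theorems~\ref{thm:cutoff} and~\ref{thm:lower}, this settles the whole trade-off.

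\begin{corollary}\label{cor:tight}
For $m\ge4$ and $\eps\in[0,\frac12]$, the smallest incentive ratio that a $(1+\eps)$-approximation can guarantee for all numbers of voters is $\Theta(\min\{1/\eps,m^2\})$. The same holds if the rule must be anonymous and Pareto-efficient.
\end{corollary}

\section{Conclusion}

We showed that anonymous and unanimous rank aggregation admits an incentive ratio that depends on neither the number of voters nor the number of alternatives. By cutting off votes and outputs at a scale that adapts to the profile, we achieved this with a Kemeny cost arbitrarily close to the optimum, and with the best possible dependence on the accuracy.

Several questions remain. We have not determined the optimal constant for anonymous and unanimous rules. It is at most $3$, and we know no lower bound that stays away from $1$ as $m$ grows. The constant that we prove for \textsc{CutoffKemeny} is far too large for practical use, and we do not know how to evaluate the rule in polynomial time. Is there a polynomial-time rule with both a constant incentive ratio and a constant approximation factor? Finally, our rules rely on a fixed status quo or on fixed sets of admissible outputs, so they do not treat the alternatives symmetrically. It would be interesting to know whether a bounded ratio is possible for rules that break this symmetry only to resolve ties, or for rules that return the majority relation whenever it is a ranking.

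\appendix

\section{Missing Proof of Section~\ref{sec:three}}

\begin{proof}[Proof of Proposition~\ref{prop:exchange}]
By Observation~\ref{obs:swap}, each exchange strictly decreases the distance to every vote. So the procedure stops after at most $M$ exchanges, and every voter weakly prefers its output to $e$. Anonymity and unanimity are clear. For $n=1$ the rule returns the only vote, so assume that $n\ge2$.

Fix a voter with true ranking $x$. Let $z$ be the output when she is truthful, let $z'$ be the output after a misreport, and put $t=u(x,z)\ge u(x,e)$. Write $a\succ b$ if all other voters rank $a$ above $b$. This relation is a partial order. We say that a ranking \emph{violates} $a\succ b$ if it places $b$ above $a$.

We claim that some ranking $y$ has no violation and satisfies $d(\bar x,y)\le t$. Start from $z$. By unanimity, whenever $z$ violates $a\succ b$, the ranking $x$ places $b$ above $a$, and so $\bar x$ places $a$ above $b$. As long as there is a violation, choose a violated pair $a\succ b$ whose alternatives are closest together, and exchange them. This creates no new violation. Indeed, a new violation would require an alternative $c$ between them with $c\succ a$ or $b\succ c$. Then $c\succ b$ or $a\succ c$, respectively, would be a closer violated pair. Hence every exchanged pair was already violated by $z$, and by Observation~\ref{obs:swap} each exchange decreases the distance to $\bar x$. The process thus ends in a ranking $y$ as claimed.

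The ranking $z'$ is obtained from $e$ by exchanging pairs that are ordered against all other voters, and hence against $y$. By Observation~\ref{obs:swap}, $d(y,z')\le d(y,e)\le d(y,\bar x)+u(x,e)\le2t$. Therefore $u(x,z')\le d(\bar x,y)+d(y,z')\le3t$.
\end{proof}

\section{Missing Proofs of Section~\ref{sec:cutoff}}

\begin{proof}[Proof of Lemma~\ref{lem:net}]
All three parts are immediate for $r\le1$, so let $r\ge4$.
\begin{enumerate}
\item The rounding step at scale $\rho$ moves a ranking by less than $\rho$, and $r+r/4+r/16+\dots=\frac43r$.
\item Suppose that $d(y,z)<r/6$. By (i), $d(\pi_{r/4}(y),z)<r/3+r/6=r/2$. All other members of $N_r$ are at distance at least $r$ from $z$, and so are farther from $\pi_{r/4}(y)$ than $z$ is. Hence $\pi_r(y)=z$.
\item By definition, $\pi_{r'}(y)$ is a function of $\pi_r(y)$.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:scale}]
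Each $F_\rho$ is increasing and $(1+\eta)$-Lipschitz, where $\eta\le0.1$. Every proposal $(v,\rho)$ satisfies $|K_P(v,\rho)-\cost_P(v)|\le\frac43n\rho=\frac43\delta T_\rho$, and therefore
\begin{equation}\label{eq:round}
\big|F_\rho(K_P(v,\rho))-F_\rho(\cost_P(v))\big|\le2\delta T_\rho.
\end{equation}
For the winner, this gives
\begin{equation}\label{eq:low}
\Phi_P(z,r)\ \ge\ F_r(\cost_P(z))-2\delta T_r\ \ge\ O+\eta\,|O-T_r|-2\delta T_r.
\end{equation}
Let $z^*$ be a ranking of cost $O$.

\medskip\noindent\textbf{Parts (i) and (ii).}
A vote that objects to $(z^*,0)$ is the reverse of $z^*$, so $M\cdot V_P(z^*,0)\le O$. Hence $\Phi_P(z,r)\le\Phi_P(z^*,0)\le(1+4\eta)O$. With \eqref{eq:low} we obtain $(\eta-2\delta)T_r\le5\eta O$, which implies (ii). The first inequality of \eqref{eq:low} then gives
\[
\cost_P(z)\le\Phi_P(z,r)+2\delta T_r\le(1+4\eta+12\delta)O\le(1+\eps)O.
\]

\noindent\textbf{Part (iii).}
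Let $O\ge T_1$, and let $r^*\ge1$ be the power of $4$ with $T_{r^*}\le O<4T_{r^*}$. Since $O\le nM$, we have $r^*\le\delta M$, so $r^*\in S$. Follow a shortest sequence of adjacent swaps from $z^*$ to its reverse, and take the $300$ rankings at distances $0,2r^*,\dots,598r^*$ from $z^*$. They exist because $598r^*\le M$. Replace each of them by a nearest member of $N_{r^*}$. This moves each by less than $r^*$, so we obtain $300$ distinct members of $N_{r^*}$, all within distance $600r^*$ of $z^*$.

At scale $r^*$, a vote $x$ objects to at most one of them. If it does, then \eqref{eq:object} gives $d(x,z^*)\ge M-601r^*\ge M/2$. There are at most $2O/M$ such votes. Hence one of the $300$ rankings, say $v$, satisfies $M\cdot V_P(v,r^*)\le O/150$. It also satisfies $\cost_P(v)\le O+600nr^*\le O+600\delta O$. Using \eqref{eq:round} and $O-T_{r^*}\le\frac34O$,
\[
\Phi_P(z,r)\le\Phi_P(v,r^*)\le O+\tfrac34\eta O+660\delta O+2\delta O+\tfrac{1}{50}\eta O\le O+0.78\,\eta O.
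\]
Together with \eqref{eq:low} and (ii), this yields $|O-T_r|\le0.78\,O+12(\delta/\eta)O<0.8\,O$, which proves (iii).

Finally, $O\le5T_{r^+}$ follows from (iii) if $O\ge T_1$, and it is trivial otherwise.
\end{proof}

\section{Missing Proof of Section~\ref{sec:lower}}

\begin{proof}[Proof of Lemma~\ref{lem:valleys}]
Fix a ranking $v$. For blocks $X$ and $Y$, let $\inv(X,Y)$ be the number of pairs in $X\times Y$ whose element of $Y$ is ranked higher in $v$. Let $\iota$ be the number of pairs on which $v$ disagrees with $z$ and that lie within one block or involve $E$. Put
\[
s=\inv(A,B)+\inv(C,D),\qquad p=\inv(B,C)/k^2,\qquad q=\inv(D,A)/k^2.
\]
The two votes of the gadget for $(X,Y)$ disagree with each other on all pairs from two different blocks among $A,B,C,D$, except for the pairs in $X\times Y$. So the gadget contributes a constant plus $2\inv(X,Y)+2\iota$ to $\cost_Q(v)$. The ranking $z$ has $s=p=\iota=0$ and $q=1$, and hence
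\[
h(v)=2s+k^2(p+q-1)+6\iota.
\]
In particular, $h(z')=0$, as $z'$ has $s=q=\iota=0$ and $p=1$.

Draw $a\in A$, $b\in B$, $c\in C$, and $a'\in D$ uniformly and independently. The events that $v$ ranks $b$ above $c$ and that $v$ ranks $a'$ above $a$ are independent, with probabilities $1-p$ and $1-q$. If both occur, then $v$ ranks $b$ above $a$ or $a'$ above $c$, because $v$ has no cycle. Therefore
\begin{equation}\label{eq:cycle}
k^2(1-p)(1-q)\le s,
\end{equation}
and so $h(v)\ge s+k^2pq+6\iota$.

Relabeling $(A,B,C,D)$ as $(C,D,A,B)$ exchanges $z$ with $z'$ and $p$ with $q$, and it leaves $s$ and $\iota$ unchanged. We may thus assume that $q\ge p$, and we show that $d(v,z)\le12h$, where $h=h(v)$.

We have $s\le h$ and $\iota\le h$. If $q\ge\frac12$, then $k^2p\le2k^2pq\le2h$. If $q<\frac12$, then \eqref{eq:cycle} gives $s\ge k^2/4$, and so $k^2p\le2s\le2h$ again. Inequality \eqref{eq:cycle} also gives $k^2(1-q)\le k^2p+s\le3h$, which bounds the number of disagreements with $z$ on $A\times D$.

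If $v$ ranks $c\in C$ above $a\in A$, then every $b\in B$ is ranked above $a$ or below $c$. Counting triples yields $\inv(A,C)\le\inv(A,B)+\inv(B,C)$, and likewise $\inv(B,D)\le\inv(B,C)+\inv(C,D)$. These two terms sum to at most $s+2k^2p\le5h$. Altogether,
\[
d(v,z)=s+k^2p+k^2(1-q)+\inv(A,C)+\inv(B,D)+\iota\le h+2h+3h+5h+h=12h.\qedhere
\]
\end{proof}

\end{document}
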